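\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbO}{\mathbb{O}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\forces}{\Vdash}
\newcommand{\rest}{\upharpoonright}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Coll}{\mathrm{Coll}}
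\newcommand{\degrees}{\mathcal{D}}
\newcommand{\bdd}{[\omega_1]^{<\omega_1}}
\newcommand{\NM}{\mathsf{ZF + AD^+ + V = L(\mathscr{P}(\mathbb{R}))}}
\newcommand{\NMR}{\mathsf{ZF + AD^+ + AD_{\mathbb{R}} + V = L(\mathscr{P}(\mathbb{R}))}}

\begin{document}

\title{Obstructions to Smoothness and the Three Successors of the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\NM$. Let $S_1 = \{f \in \bdd : \sup(f) = \omega_1^{L[f]}\}$. If $E$ is a Suslin and co-Suslin equivalence relation on $\reals$, then $\reals/E$ injects into $\reals$ if and only if none of the three sets $\reals/E_0$, $\omega_1$, and $S_1$ injects into $\reals/E$. This characterization extends to all equivalence relations on $\reals$ exactly when $\AD_\reals$ holds.

Assume in addition $\AD_\reals$. Among the surjective images of $\reals$, the continuum has exactly three immediate successors in cardinality, namely $\reals/E_0$, $\reals \sqcup \omega_1$, and $S_1$. Every surjective image of $\reals$ which is larger than $\reals$ contains a copy of one of them.

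Under the same hypotheses, the disjoint unions of $\omega_1$ many quotients of smooth equivalence relations are, up to bijection, precisely the sets whose cardinality lies between that of $\reals \sqcup \omega_1$ and that of $\bdd$.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper concerns the sizes of quotients of the reals under determinacy. Write $|X| \leq |Y|$ if $X$ injects into $Y$, and $X \approx Y$ if $X$ and $Y$ are in bijection. For an equivalence relation $E$ on $\reals$, an injection of $\reals/E$ into $\reals$ is a complete classification of the $E$-classes by real invariants. In the terminology of \cite{CJ}, $E$ is weakly smooth if there is such an injection, and smooth if $\reals/E \approx \reals$. The problem considered here is to find all the ways in which an equivalence relation can fail to be weakly smooth. This amounts to asking what lies immediately above the continuum.

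One level lower, the answer is known. By Woodin's perfect set dichotomy, $\AD^+$ implies that every uncountable quotient of $\reals$ contains a copy of $\omega_1$ or of $\reals$ (see \cite[Section 3]{CJ}). Caicedo and Ketchersid \cite{CK} extended this to arbitrary sets in the natural models of $\AD^+$, that is, the models of $\NM$.

For Borel equivalence relations, Harrington, Kechris, and Louveau \cite{HKL} showed that the only obstruction to weak smoothness is $E_0$, the relation of eventual agreement on ${}^\omega 2$. Beyond the Borel relations, $\omega_1$ is a second obstruction. Hjorth and Kechris \cite{HK} proved from sharps that an analytic equivalence relation which does not reduce $E_0$ can be classified by bounded subsets of $\omega_1$. Kanovei \cite{KanoveiUlm} found such a classification for the definable equivalence relations of the Solovay model. Under $\AD^+$, a theorem of Hjorth \cite{Hjorth} applies to every equivalence relation, but its conclusion is weaker: if $\reals/E_0$ does not inject into $\reals/E$, then $\reals/E$ injects into $\pow(\delta)$ for some ordinal $\delta$. The ordinal $\delta$ can be very large, and the theorem does not say when these invariants can be replaced by reals.

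Chan and Jackson \cite{CJ} made this replacement when all classes are countable, by means of Woodin's countable section uniformization. This was a main step in their computation of the cardinality of a wellordered disjoint union of quotients of smooth equivalence relations with countable classes. They also showed that uncountable classes allow much more: every subset of $\bdd$ which contains a copy of $\reals \sqcup \omega_1$ is in bijection with a disjoint union of $\omega_1$ many quotients of smooth equivalence relations.

A third obstruction was found by Woodin \cite{WoodinCardinals}. It is the set
$$S_1 = \{f \in \bdd : \sup(f) = \omega_1^{L[f]}\},$$
which is larger than $\reals$ but contains no copy of $\omega_1$ or of $\reals/E_0$. Working in $\ZF + \DC + \AD_\reals$, Woodin listed the cardinalities below $[\omega_1]^\omega$ and showed that a subset of $\bdd$ either injects into $[\omega_1]^\omega$ or contains a copy of $S_1$. These dichotomies apply to subsets of $\bdd$. They leave open whether further obstructions occur among the subsets of $\pow(\omega_1)$, of $[\omega_2]^\omega$, or of $\pow(\delta)$ for larger $\delta$. The main result of this paper is that there are no others.

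\medskip
\noindent\textbf{Theorem \ref{main theorem}.} \textit{Assume $\NM$. Let $E$ be a Suslin and co-Suslin equivalence relation on $\reals$. Then exactly one of the following holds.}

\textit{(i) $E$ has a selector. In particular, $\reals/E$ injects into $\reals$.}

\textit{(ii) At least one of $\reals/E_0$, $\omega_1$, and $S_1$ injects into $\reals/E$.}
\medskip

If $L(\reals) \models \AD$, this applies in $L(\reals)$ to every projective equivalence relation. Under $\AD_\reals$ it applies to every equivalence relation, and it determines the first level of cardinalities above the continuum.

\medskip
\noindent\textbf{Theorem \ref{three successors}.} \textit{Assume $\NMR$. If $X$ is a surjective image of $\reals$ and $|\reals| < |X|$, then one of $\reals/E_0$, $\reals \sqcup \omega_1$, and $S_1$ injects into $X$. These three sets are pairwise incomparable, and up to bijection they are exactly the immediate successors of $\reals$ among the surjective images of $\reals$.}
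\medskip

The minimality of each of the three sets already follows from the work cited above. What is new is that the list is complete and forms a basis. The hypothesis $\AD_\reals$ is necessary for this (Theorem \ref{sharpness}).

The first step of the proof extends the Hjorth--Kechris classification to all Suslin and co-Suslin equivalence relations, at the cost of one more alternative.

\medskip
\noindent\textbf{Theorem \ref{ulm classification}.} \textit{Assume $\NM$. Let $E$ be a Suslin and co-Suslin equivalence relation on $\reals$. If neither $\reals/E_0$ nor $\omega_1$ injects into $\reals/E$, then $\reals/E$ injects into $\bdd$.}
\medskip

The same argument shows that the disjoint unions constructed by Chan and Jackson are the only ones of length $\omega_1$.

\medskip
\noindent\textbf{Theorem \ref{unions}.} \textit{Assume $\NMR$. A set $X$ is in bijection with $\bigsqcup_{\alpha < \omega_1} \reals/E_\alpha$ for some sequence $\langle E_\alpha : \alpha < \omega_1\rangle$ of smooth equivalence relations if and only if $|\reals \sqcup \omega_1| \leq |X| \leq |\bdd|$.}
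\medskip

The proofs describe an $E$-class, inside a model of choice, by a forcing name for one of its members. Such names are the virtual classes of the theory of pinned equivalence relations (see \cite{KanoveiBook} and \cite{LZ}). Chan \cite{Chan} related them to definable classes without definable members, using the models $\HOD_S^{L[S,d]}$ and collapses of elementary submodels. Both devices are used here. Section \ref{pins section} shows that if some class has no definable countable name, then Skolem hulls produce $\omega_1$ many classes.

Section \ref{iteration section} treats a class which has a definable countable name but no definable member. A generic elementary embedding moves such a class. This idea comes from the analysis of unpinned equivalence relations in the Solovay model by Larson and Zapletal \cite{LZ}. Here the embedding is iterated along a generic for the Levy collapse, which yields a sequence of names for pairwise distinct classes. Section \ref{injections section} shows that either these names depend on a bounded part of the generic, which gives a copy of $\omega_1$, or they contain enough independent bits to code $S_1$.

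Under $\DC + \AD_\reals$, the basis theorem could also be deduced from Theorem \ref{ulm classification} together with Woodin's dichotomies. The proof given here does not use those dichotomies, and Theorem \ref{main theorem} needs neither of these two hypotheses.

\section{Basics}\label{basics}

\begin{definition}\label{notation}
$\reals$ denotes ${}^\omega 2$, which is identified with $\pow(\omega)$. The set $\bdd$ is identified with the set of bounded subsets of $\omega_1$. A subset of $\reals^n$ is Suslin if it is the projection $p[T]$ of a tree $T$ on $2^n \times \lambda$ for some ordinal $\lambda$. It is co-Suslin if its complement is Suslin. A selector for $E$ is a function which assigns to each $E$-class one of its members.

$\degrees$ is the set of Turing degrees. If $K$ is a set of ordinals and $x \in d \in \degrees$, then $L[K,d]$ denotes $L[K,x]$. This model, its inner model $\HOD_K^{L[K,d]}$, and the canonical wellordering of the latter do not depend on the choice of $x$.
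\end{definition}

Unless a model is indicated, ``countable'' and ``$\omega_1$'' refer to $V$. All generic filters that are mentioned belong to $V$.

\begin{fact}\label{AD facts}
Assume $\ZF + \AD$.

(1) Every wellorderable set of reals is countable, $\omega_1$ is regular, and $\omega_1$ is inaccessible in each inner model $M$ of $\ZFC$. Hence if $\bbP \in M$ has size less than $\omega_1$ in $M$, then each condition of $\bbP$ belongs to an $M$-generic filter.

(2) (Martin) Each set of degrees contains a cone or is disjoint from a cone, and countably many cones contain a common cone. Hence for $\alpha < \omega_1$, each function from a cone into $\pow(\alpha)$ is constant on a cone.

(3) (Solovay) The club filter on $\omega_1$ is a normal ultrafilter. For each set of ordinals $K$, it contains the set of $\alpha < \omega_1$ which are inaccessible in $L[K]$.

(4) For each club $I \subseteq \omega_1$, there is a real $w$ such that $I \in L[w]$ and every cardinal $\alpha$ of $L[w]$ with $\omega < \alpha < \omega_1$ is a limit point of $I$.
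\end{fact}

\begin{proof}
For (1), (2), and the first sentence of (3), see \cite{Kanamori}. The strong limit cardinals of $L[K]$ below $\omega_1$ form a club by (1). If almost every $\alpha$ were singular in $L[K]$, then by normality and countable completeness, the $L[K]$-least cofinal sequence in $\alpha$ of minimal length would be the same for almost every $\alpha$. This is impossible, so (3) holds.

For (4), Solovay showed that $I \in L[v]$ for some real $v$. After coding finitely many countable ordinals into $v$, one may assume that $I$ is definable in $L[v]$ from $v$ and finitely many uncountable cardinals of $V$. Then each countable Silver indiscernible for $L[v]$ is a limit point of $I$. Every uncountable cardinal of $L[v^\sharp]$ is a Silver indiscernible for $L[v]$, so $w = v^\sharp$ works.
\end{proof}

\begin{fact}\label{natural facts}
Assume $\NM$.

(1) (Hjorth \cite{Hjorth}; see \cite[Section 5]{CJ}) If $E$ is an equivalence relation on $\reals$ and $\reals/E_0$ does not inject into $\reals/E$, then there are an ordinal $\delta$ and $\Phi : \reals \to \pow(\delta)$ such that $x \mathrel{E} y \Leftrightarrow \Phi(x) = \Phi(y)$.

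(2) (\cite[Section 4]{CJ}) Each $\Phi : \reals \to \pow(\delta)$ has an $\infty$-Borel code. That is, there are a set of ordinals $S$ and a formula $\varphi$ such that $\xi \in \Phi(x) \Leftrightarrow L[S,x] \models \varphi(S,\xi,x)$.

(3) (See \cite[Section 3]{CJ}) Each relation $R \subseteq \pow(\delta) \times \reals$ with countable sections can be uniformized.

(4) (Woodin; see \cite{CK} and \cite{LarsonBook}) If $\AD_\reals$ holds, then every set of reals is Suslin. Otherwise $V = L(J,\reals)$ for some set of ordinals $J$.
\end{fact}

\begin{fact}\label{local HOD}
Assume $\ZF + \AD^+$. Let $K$ be a set of ordinals, and let $H_d = \HOD_K^{L[K,d]}$.

(1) (Vop\v{e}nka; see \cite[Section 2]{CJ}) For each real $x \in L[K,d]$, there are a forcing $\bbO \in H_d$ of size less than $\omega_1$ in $H_d$, a name $\tau \in H_d$, and an $H_d$-generic $G \subseteq \bbO$ with $\tau[G] = x$.

(2) (Woodin; see \cite[Theorem 5.40]{KW}) For a cone of $d$, the ordinal $\omega_2^{L[K,d]}$ is a Woodin cardinal in $H_d$.
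\end{fact}

\begin{definition}\label{generic iteration}
Let $M_0$ be an inner model of $\ZFC$. A generic iteration of $M_0$ of length $\alpha$ consists of models $M_\beta$ for $\beta \leq \alpha$, commuting elementary embeddings $j_{\beta,\gamma} : M_\beta \to M_\gamma$, and filters $G_\beta$ for $\beta < \alpha$. The filter $G_\beta$ is $M_\beta$-generic for the forcing of stationary subsets of $\omega_1$ as computed in $M_\beta$, and $j_{\beta,\beta+1}$ is the associated generic ultrapower embedding. Direct limits are taken at limit stages, and wellfounded models are identified with their transitive collapses. The critical point of $j_{\beta,\beta+1}$ is $\omega_1^{M_\beta}$.
\end{definition}

\begin{fact}\label{iterability}
(See \cite[Chapters 2 and 3]{WoodinBook} and \cite[Section 1]{LarsonHandbook}) Assume $\ZFC$.

(1) If $\lambda$ is a Woodin cardinal, then $\Coll(\omega_1,{<}\lambda)$ forces that the nonstationary ideal on $\omega_1$ is precipitous.

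(2) Suppose $M_0$ is an inner model of $\ZFC$ in which the nonstationary ideal on $\omega_1$ is precipitous. Then all models in a generic iteration of $M_0$ of length at most $\omega_1$ are wellfounded.
\end{fact}

\begin{definition}\label{levy collapse}
$\bbC_\alpha$ is the Levy collapse consisting of the finite partial functions $p : \alpha \times \omega \to \alpha$ with $p(\beta,n) \leq \beta$, ordered by reverse inclusion. A generic filter is identified with its union $t : \alpha \times \omega \to \alpha$. For $\beta < \alpha$, the restrictions to $\beta \times \omega$ are written $p \rest \beta$ and $t \rest \beta$.
\end{definition}

If $t$ is $W$-generic for $\bbC_\alpha$ and $\beta < \alpha$, then $t \rest \beta$ is $W$-generic for $\bbC_\beta$, and $\beta$ is countable in $W[t \rest (\beta+1)]$. If $\alpha$ is inaccessible in $W$, then $\bbC_\alpha$ has the $\alpha$-chain condition in $W$.

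\begin{definition}\label{S1 definition}
Let $S_1 = \{f \in \bdd : \sup(f) = \omega_1^{L[f]}\}$. For a set of ordinals $K$, let $S_1(K) = \{f \in \bdd : f \subseteq \omega_1^{L[K,f]}\}$.
\end{definition}

\begin{fact}\label{S1 into S1K}
For each set of ordinals $K$, $|S_1| \leq |S_1(K)|$.
\end{fact}

\begin{proof}
Let $f \in S_1$ and $\alpha = \sup(f)$. Let $f^*$ be $\{1 + \eta : \eta \in f \cap \alpha\}$, with $0$ added if $\alpha \in f$. Then $L[f^*] = L[f]$, so $f^* \subseteq \alpha = \omega_1^{L[f^*]} \leq \omega_1^{L[K,f^*]}$. Thus $f^* \in S_1(K)$. Moreover $f^*$ determines $\alpha$, and hence $f$.
\end{proof}

The following comparisons are known. Those involving $S_1$ go back to \cite{WoodinCardinals}; see also \cite{CJApplications}.

\begin{fact}\label{comparisons}
Assume $\NM$.

(1) $\reals$ injects into $\reals/E_0$ and into $S_1$, and $\omega_1$ does not inject into $S_1$.

(2) $\reals/E_0$ does not inject into $\pow(\delta)$ for any ordinal $\delta$.

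(3) $S_1$ does not inject into $\reals \times \omega_1$.

(4) Neither $\omega_1$ nor $S_1$ injects into $\reals/E_0$.
\end{fact}

\begin{proof}
(1) The first statement is classical. The other two are proved in \cite[Section 6]{CJ}.

(2) Under $\AD$, each $E_0$-invariant set is meager or comeager, and wellordered unions of meager sets are meager. So an $E_0$-invariant function into $\pow(\delta)$ is constant on a comeager set.

(3) Suppose $F : S_1 \to \reals \times \omega_1$ is an injection, and regard its values as subsets of $\omega_1$. Let $K$ be an $\infty$-Borel code for the function which sends each real coding some $f \in S_1$ to $F(f)$, and sends the other reals to $\emptyset$. Codes for $f$ exist in collapse extensions of $L[K,f]$, so $F(f)$ is definable in $L[K,f]$ uniformly from $K$ and $f$.

Let $\alpha < \omega_1$ be inaccessible in $L[K]$. By G\"odel pairing, each $L[K]$-generic $t$ for $\bbC_\alpha$ is coded by a set $f_t \in S_1$ with supremum $\alpha$. There is a single $\bbC_\alpha$-name in $L[K]$ which evaluates to $F(f_t)$ for every such $t$. Fix $t$. By the chain condition, $F(f_t) \in L[K][t \rest \beta]$ for some infinite $\beta < \alpha$. So some condition $p \subseteq t$ forces that this name agrees with a fixed $\bbC_\beta$-name. Change one value of $t$ outside $(\beta \times \omega) \cup \mathrm{dom}(p)$. The result is a generic $t' \neq t$ with $F(f_{t'}) = F(f_t)$, a contradiction.

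(4) By Fact \ref{natural facts}(3), a subset of $\pow(\omega_1)$ which injects into $\reals/E_0$ also injects into $\reals$. Now use (3) and Fact \ref{AD facts}(1).
\end{proof}

\section{Pins and Classification by Bounded Subsets of $\omega_1$}\label{pins section}

In this section and the next, assume $\NM$. Fix a Suslin and co-Suslin equivalence relation $E$ on $\reals$ such that $\reals/E_0$ does not inject into $\reals/E$. Fix trees $T^+$ and $T^-$ with $p[T^+] = E$ and $p[T^-] = \reals^2 \setminus E$.

Let $\Phi : \reals \to \pow(\delta)$ be given by Fact \ref{natural facts}(1), and let $X = \Phi[\reals]$. Then $X \approx \reals/E$. Let $S$ be a set of ordinals which codes $T^+$, $T^-$, and an $\infty$-Borel code for $\Phi$. Every inner model containing $S$ and a real $x$ computes $\Phi(x)$ correctly. For $A \in X$ and $d \in \degrees$, let
$$H^A_d = \HOD_{S,A}^{L[S,A,d]}.$$
Since $A$ is a set of ordinals, $A \in H^A_d$, and Fact \ref{local HOD} applies to these models.

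\begin{definition}\label{presentation}
Let $\alpha$ be an infinite ordinal. A presentation on $\alpha$ is a triple $c = (\bbP, \sigma, \langle D_\eta : \eta < \alpha\rangle)$, where $\bbP$ is a partial order on a nonempty subset of $\alpha$, $\sigma : \bbP \to \pow(\omega)$, and each $D_\eta$ is dense in $\bbP$. For a filter $G \subseteq \bbP$, let $\sigma[G] = \bigcup_{p \in G}\sigma(p)$. Let
$$[c] = \{\sigma[G] : G \text{ is a filter on } \bbP \text{ which meets every } D_\eta\}.$$
If $\alpha$ is countable, then $[c]$ is a nonempty analytic set.

A pin is a presentation $c$ on a countable ordinal such that $[c]$ is contained in a single $E$-class. In this case $\Phi(c)$ denotes the constant value of $\Phi$ on $[c]$, and $c$ is called a pin for $\Phi(c)$.
\end{definition}

A presentation on $\alpha$ can be transported along an injection of $\alpha$ into another ordinal without changing $[c]$, by repeating dense sets. Presentations on countable ordinals are coded in a canonical way by elements of $\bdd$. A real is regarded as a presentation with one condition.

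\begin{lemma}\label{absoluteness}
Call $(M,U^+,U^-)$ correct if $M$ is an inner model of $\ZFC$, $U^+$ and $U^-$ are trees in $M$, and in $V$ one has $p[U^+] = E$ and $p[U^-] = \reals^2 \setminus E$. For presentations $c, c' \in M$ on countable ordinals, the statements ``$c$ is a pin'' and ``$[c] \times [c']$ is disjoint from $E$'' are expressed over $M$ by formulas with parameters $U^+$ and $U^-$. The same formulas work for all correct triples.
\end{lemma}

\begin{proof}
Let $c$ and $c'$ be presentations on ordinals at most $\alpha$, where $\alpha < \omega_1$. Let $h$ be $M$-generic for $\Coll(\omega,\alpha)$. In $M[h]$ there are trees on $2 \times \omega$ which project to $[c]$ and $[c']$, both in $M[h]$ and in $V$. Let $U$ be $U^+$ or $U^-$. Then $[c] \times [c']$ meets $p[U]$ if and only if a tree built from these three trees is illfounded, and this is absolute between $M[h]$ and $V$. Since $h$ was arbitrary, $[c] \times [c']$ is disjoint from $p[U]$ if and only if $\Coll(\omega,\alpha)$ forces this over $M$. Use $U^-$ and $c' = c$ for the first statement, and $U^+$ for the second.
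\end{proof}

\begin{definition}\label{small}
$A \in X$ is small if there is a pin for $A$ which belongs to $H^A_d$ for a cone of $d$.
\end{definition}

Suppose $\alpha < \omega_1$ and for a cone of $d$, $H^A_d$ contains a pin for $A$ on $\alpha$. By Fact \ref{AD facts}(2), the $H^A_d$-least such pin is constant on a cone. So $A$ is small if and only if there is such an $\alpha$.

\begin{lemma}\label{all small}
If every $A \in X$ is small, then $|X| \leq |\bdd|$.
\end{lemma}

\begin{proof}
Given $A$, take the least $\alpha$ as above. Let $c_A$ be the pin which is, for a cone of $d$, the $H^A_d$-least pin for $A$ on $\alpha$. Since $A = \Phi(c_A)$, the map $A \mapsto c_A$ is injective.
\end{proof}

\begin{lemma}\label{not small}
If some $A \in X$ is not small, then $\omega_1$ injects into $X$.
\end{lemma}

\begin{proof}
Fix such an $A$ and a real $x$ with $\Phi(x) = A$. Write $H_d$ for $H^A_d$.

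\medskip
\noindent Claim: Suppose $d$ computes $x$ and $\omega \leq \alpha < \omega_1$. Let $C \in H_d$ be a sequence of length at most $\alpha$ whose terms $c_\beta = (\bbP_\beta,\sigma_\beta,\vec D_\beta)$ are pins on $\alpha$ with $\Phi(c_\beta) \neq A$. Then $H_d$ contains a pin $c$ on $\alpha$ such that $\Phi(c) \neq \Phi(c_\beta)$ for all $\beta$.
\medskip

To prove the claim, let $\bbO$ and $\tau$ be given for $x$ by Fact \ref{local HOD}(1). By restricting $\bbO$ below a condition, one may assume that $\bbO$ forces $\Phi(\tau) = A$ over $H_d$. Then $\Phi(\tau[G]) = A$ holds in $V$ for every $H_d$-generic $G$. Generics for the products below exist through every condition, and membership in the projection of a tree is absolute. Hence $H_d$ satisfies the following, where the subscripts $L$ and $R$ refer to the two factors:
\begin{enumerate}
\item[(a)] $\bbO \times \bbO$ forces $(\tau_L,\tau_R) \in p[T^+]$.
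\item[(b)] For each $\beta$, $\bbP_\beta \times \bbO$ forces $(\sigma_\beta[\dot G_L],\tau_R) \in p[T^-]$.
\end{enumerate}

Work in $H_d$. Choose a rank initial segment which contains $T^+$, $T^-$, $\bbO$, $\tau$, and $C$, and which satisfies (a), (b), and enough of $\ZFC$ for the forcing theorem. Take an elementary submodel of cardinality $|\alpha|$ which contains these objects and includes $\alpha + 1$. Let $N$ be its transitive collapse, and use bars for images under the collapse. The sequence $C$ is not moved. The inverse of the collapse sends branches to branches, so $p[\bar T^+] \subseteq p[T^+]$ and $p[\bar T^-] \subseteq p[T^-]$ in $V$.

Consider the forcing $\bar\bbO$, the function $p \mapsto \{n : N \models p \forces n \in \bar\tau\}$, and all the dense subsets of $\bar\bbO$ which belong to $N$. Transport these to a presentation $c \in H_d$ on $\alpha$. Then $[c]$ is the set of reals $\bar\tau[G]$ for $N$-generic $G \subseteq \bar\bbO$.

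Let $G$ and $G'$ be $N$-generic. Since $N$ is countable, some $G''$ is generic over both $N[G]$ and $N[G']$. By (a) in $N$, both $\bar\tau[G]$ and $\bar\tau[G']$ are $E$-equivalent to $\bar\tau[G'']$. So $c$ is a pin. Next let $G \times G'$ be $N$-generic for $\bbP_\beta \times \bar\bbO$. Then $\sigma_\beta[G] \in [c_\beta]$ and $\bar\tau[G'] \in [c]$. By (b) in $N$, these two reals are not $E$-equivalent. So $\Phi(c) \neq \Phi(c_\beta)$, and the claim is proved.

\medskip
For each $d$, define $c^d_\alpha$ by recursion on the infinite countable ordinals $\alpha$, for as long as possible. Let $c^d_\alpha$ be the $H_d$-least pin on $\alpha$ such that $\Phi(c^d_\alpha) \neq \Phi(c^d_\beta)$ whenever $\omega \leq \beta < \alpha$. By Lemma \ref{absoluteness}, each countable initial segment of this sequence belongs to $H_d$.

Fix an infinite $\alpha < \omega_1$. Since $A$ is not small, for a cone of $d$, $d$ computes $x$ and $H_d$ has no pin for $A$ on $\alpha$, and hence none on a smaller ordinal. For these $d$, the claim shows by induction that $c^d_\beta$ is defined for all infinite $\beta \leq \alpha$. By Fact \ref{AD facts}(2), $c^d_\alpha$ has a constant value $e_\alpha$ on a cone. If $\beta < \alpha$, a single degree $d$ has both $c^d_\beta = e_\beta$ and $c^d_\alpha = e_\alpha$. So $\alpha \mapsto \Phi(e_\alpha)$ injects $\omega_1 \setminus \omega$ into $X$.
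\end{proof}

Lemmas \ref{all small} and \ref{not small} together give the following.

\begin{theorem}\label{ulm classification}
Assume $\NM$. Let $E$ be a Suslin and co-Suslin equivalence relation on $\reals$. If neither $\reals/E_0$ nor $\omega_1$ injects into $\reals/E$, then $\reals/E$ injects into $\bdd$.
\end{theorem}

\section{Generic Iteration of a Pin}\label{iteration section}

This section considers a small $A$ whose class has no member in the models $H^A_d$. One such class will be stretched into a family of classes indexed by generics for Levy collapses.

\begin{definition}\label{levy chain}
Let $Y \subseteq \pow(\delta)$. A Levy chain in $Y$ consists of a set of ordinals $K$ and a sequence $\langle \dot A_\alpha : \alpha < \omega_1\rangle \in L[K]$, where $\dot A_\alpha$ is a $\bbC_\alpha$-name for a subset of $\delta$, with the following properties. Whenever $\alpha < \omega_1$ and $t$ is $L[K]$-generic for $\bbC_\alpha$,
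\begin{enumerate}
\item[(i)] $\dot A_\alpha[t] \in Y$, and
\item[(ii)] $\dot A_\beta[t \rest \beta] \neq \dot A_\alpha[t]$ for all $\beta < \alpha$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{chain existence}
Suppose $A \in X$ is small, and for a cone of $d$, no real $y \in H^A_d$ has $\Phi(y) = A$. Then there is a Levy chain in $X$.
\end{lemma}

\begin{proof}
Let $c$ witness that $A$ is small. By Fact \ref{local HOD}(2), there is a degree $d$ such that the following hold for $H = H^A_d$ and $\lambda = \omega_2^{L[S,A,d]}$. The pin $c$ belongs to $H$ and is a presentation on an ordinal below $\lambda$, the ordinal $\lambda$ is Woodin in $H$, and no real $y \in H$ has $\Phi(y) = A$.

Let $g$ be $H$-generic for $\Coll(\omega_1,{<}\lambda)^H$, and let $M_0 = H[g]$. This forcing adds no reals, so no real $y \in M_0$ has $\Phi(y) = A$. In $M_0$ the nonstationary ideal on $\omega_1$ is precipitous, by Fact \ref{iterability}(1). Transport $c$ to a pin $c_0 \in M_0$ on $\omega_1^{M_0}$.

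Let $N_0$ be the collection of sets which are hereditarily of size at most $2^{\aleph_1}$ in $M_0$. It is countable by Fact \ref{AD facts}(1). Choose a set of ordinals $K$ so that $W = L[K]$ contains $S$, $A$, a member of $d$, $g$, and a surjection of $\omega$ onto $N_0$. Then $M_0$ is a definable inner model of $W$.

Let $\alpha < \omega_1$, and let $t$ be $W$-generic for $\bbC_\alpha$. A generic iteration of $M_0$ of length $\alpha$ will be defined by recursion. The part of the iteration which ends with $M_\beta$ will be defined in $W[t \rest \beta]$ from $t \rest \beta$. In that model $\beta \leq \omega_1$, so $M_\beta$ is wellfounded by Fact \ref{iterability}(2).

Suppose $\beta < \alpha$ and $M_\beta$ has been defined. Let $N_\beta = j_{0,\beta}(N_0)$. Then $N_\beta$ is countable in $W[t \rest (\beta+1)]$, by induction. Indeed, each element of $N_{\gamma+1}$ is represented in the ultrapower by a function in $N_\gamma$. If $\beta$ is a limit, then $N_\beta$ is the union of the pointwise images of the earlier $N_\gamma$, and $\beta$ is countable in $W[t \rest (\beta+1)]$. Every maximal antichain of $M_\beta$ in its forcing of stationary subsets of $\omega_1$ belongs to $N_\beta$. So $W[t \rest (\beta+1)]$ contains an $M_\beta$-generic filter for this forcing. Let $G_\beta$ be the least one in the canonical wellordering of $L[K,t \rest (\beta+1)]$. This completes the recursion.

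The same induction shows that $N_\beta$ is countable in $V$ for all $\beta \leq \alpha$. Let $c_\beta = j_{0,\beta}(c_0)$. It is a presentation on the countable ordinal $\omega_1^{M_\beta}$.

\medskip
\noindent Claim 1: For $\beta \leq \alpha$, $c_\beta$ is a pin, and no real $y \in M_\beta$ has $\Phi(y) = \Phi(c_\beta)$.
\medskip

Let $U^+ = j_{0,\beta}(T^+)$ and $U^- = j_{0,\beta}(T^-)$. Applying $j_{0,\beta}$ pointwise to branches shows that $p[T^+] \subseteq p[U^+]$ and $p[T^-] \subseteq p[U^-]$ in $V$. The tree of attempts to build a common member of $p[T^+]$ and $p[T^-]$ is wellfounded. By elementarity and the wellfoundedness of $M_\beta$, so is the corresponding tree for $U^+$ and $U^-$. Thus $p[U^+]$ and $p[U^-]$ are disjoint in $V$. Since $p[T^+]$ and $p[T^-]$ are complements, $(M_\beta,U^+,U^-)$ is correct in the sense of Lemma \ref{absoluteness}.

By that lemma, $M_0$ satisfies the formula which says that $c_0$ is a pin and that no real is $E$-equivalent to a member of $[c_0]$. By elementarity, $M_\beta$ satisfies this formula for $c_\beta$. A second application of the lemma proves Claim 1.

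\medskip
\noindent Claim 2: If $\beta < \gamma \leq \alpha$, then $\Phi(c_\beta) \neq \Phi(c_\gamma)$.
\medskip

The presentation $c_\beta$ is coded by a set $b \subseteq \omega_1^{M_\beta}$ in $M_\beta$. Since $b = j_{\beta,\beta+1}(b) \cap \omega_1^{M_\beta}$, one has $c_\beta \in M_{\beta+1}$. The ordinal $\omega_1^{M_\beta}$ is countable in $M_{\beta+1}$, so $M_{\beta+1}$ contains some $y \in [c_\beta]$. The embeddings fix reals, so $y \in M_\gamma$. By Claim 1, $\Phi(c_\gamma) \neq \Phi(y) = \Phi(c_\beta)$. This proves Claim 2.

\medskip
The set $\Phi(c_\alpha)$ is definable in $W[t]$, uniformly in $\alpha$ and $t$, from parameters in $W$. Namely, $\xi \in \Phi(c_\alpha)$ if and only if $\Coll(\omega,\omega_1^{M_\alpha})$ forces over $W[t]$ that $\xi \in \Phi(y)$ for some $y \in [c_\alpha]$. By the forcing theorem, there is a sequence of names $\langle \dot A_\alpha : \alpha < \omega_1\rangle \in W$ such that $\dot A_\alpha[t] = \Phi(c_\alpha)$ for every $W$-generic $t$ for $\bbC_\alpha$. This gives (i) of Definition \ref{levy chain}. The iteration defined from $t \rest \beta$ is an initial segment of the iteration defined from $t$, so $\dot A_\beta[t \rest \beta] = \Phi(c_\beta)$. Now (ii) is Claim 2.
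\end{proof}

\section{Injections of $\omega_1$ and $S_1$}\label{injections section}

The next result uses only $\AD$. Its second case explains the role of $S_1$. To code a set $f \subseteq \alpha$ into a generic for $\bbC_\alpha$, one needs a canonical way to meet dense sets below $\alpha$. This is available when $\alpha$ is the first uncountable cardinal of a model of choice defined from $f$.

\begin{theorem}\label{chain dichotomy}
$(\ZF + \AD)$ Let $Y \subseteq \pow(\delta)$. If there is a Levy chain in $Y$, then $\omega_1$ or $S_1$ injects into $Y$.
\end{theorem}

\begin{proof}
Let $K$ and $\langle \dot A_\alpha : \alpha < \omega_1\rangle$ form a Levy chain in $Y$, and let $W = L[K]$. Forcing and genericity are over $W$. For $\beta < \alpha < \omega_1$, a split of $\dot A_\alpha$ above $\beta$ is a triple $(u^0,u^1,\xi)$ such that $u^0,u^1 \in \bbC_\alpha$ and
$$u^0 \rest \beta = u^1 \rest \beta, \qquad u^0 \forces \xi \notin \dot A_\alpha, \qquad u^1 \forces \xi \in \dot A_\alpha.$$
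Since the club filter is an ultrafilter, one of the following two cases holds.

\medskip
\noindent (Case I) For a club of $\alpha$, there is a $\beta < \alpha$ such that $\dot A_\alpha$ has no split above $\beta$.
\medskip

By normality, a single $\beta$ works for all $\alpha$ in an uncountable set $Z \subseteq \omega_1 \setminus (\beta + 1)$. Fix a generic $s$ for $\bbC_\beta$.

Let $\alpha \in Z$, and let $t^0$ and $t^1$ be generics for $\bbC_\alpha$ which extend $s$. Suppose $\xi \in \dot A_\alpha[t^1] \setminus \dot A_\alpha[t^0]$. Choose conditions $u^0 \subseteq t^0$ and $u^1 \subseteq t^1$ which force $\xi \notin \dot A_\alpha$ and $\xi \in \dot A_\alpha$, respectively. Let $q = (u^0 \rest \beta) \cup (u^1 \rest \beta)$, so that $q \subseteq s$. Then $(u^0 \cup q, u^1 \cup q, \xi)$ is a split above $\beta$, which is impossible. So $\dot A_\alpha[t]$ has the same value $B_\alpha \in Y$ for all generics $t \supseteq s$.

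Let $\alpha < \alpha'$ belong to $Z$, and choose a generic $t \supseteq s$ for $\bbC_{\alpha'}$. Then $B_\alpha = \dot A_\alpha[t \rest \alpha] \neq \dot A_{\alpha'}[t] = B_{\alpha'}$. Thus $\omega_1$ injects into $Y$.

\medskip
\noindent (Case II) For a club of $\alpha$, the name $\dot A_\alpha$ has a split above every $\beta < \alpha$.
\medskip

By Fact \ref{AD facts}(3), there is a club $I$ of such $\alpha$, all of which are inaccessible in $W$.

\medskip
\noindent Claim 1: For each $\alpha \in I$, the model $W$ contains an unbounded set $Z_\alpha \subseteq \alpha$, a condition $q_\alpha \in \bbC_{\min Z_\alpha}$, and a sequence $\langle (v^0_{\alpha,\beta}, v^1_{\alpha,\beta}, \xi_{\alpha,\beta}) : \beta \in Z_\alpha\rangle$ with the following properties. If $\beta \in Z_\alpha$ and $\beta^*$ is the next element of $Z_\alpha$, then $v^0_{\alpha,\beta}$ and $v^1_{\alpha,\beta}$ are conditions with domains contained in $[\beta,\beta^*) \times \omega$, and
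$$q_\alpha \cup v^0_{\alpha,\beta} \forces \xi_{\alpha,\beta} \notin \dot A_\alpha, \qquad q_\alpha \cup v^1_{\alpha,\beta} \forces \xi_{\alpha,\beta} \in \dot A_\alpha.$$

To see this, work in $W$. For each limit $\beta < \alpha$, choose a split $(u^0_\beta,u^1_\beta,\xi_{\alpha,\beta})$ above $\beta$. The finite condition $u^0_\beta \rest \beta$ belongs to $\bbC_\gamma$ for some $\gamma < \beta$. By Fodor's lemma and the inaccessibility of $\alpha$, the condition $u^0_\beta \rest \beta$ has a constant value $q_\alpha$ for unboundedly many $\beta$. For these $\beta$, let $v^i_{\alpha,\beta} = u^i_\beta \setminus q_\alpha$. Since the domains are finite, this set of $\beta$ can be thinned to an unbounded set $Z_\alpha$ as required. This proves Claim 1.

\medskip
For each $\alpha \in I$, fix the $W$-least objects satisfying Claim 1. Let $w$ be given for $I$ by Fact \ref{AD facts}(4), and let $K'$ be a set of ordinals coding $K$ and $w$. By Fact \ref{S1 into S1K}, it suffices to inject $S_1(K')$ into $Y$.

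Let $f \in S_1(K')$, let $W_f = L[K',f]$, and let $\alpha = \alpha_f = \omega_1^{W_f}$. Then $f \subseteq \alpha$. The ordinal $\alpha$ is an uncountable cardinal of $L[w]$, so it is a limit point of $I$ and belongs to $I$. Define ordinals $\gamma_\nu$ and $\beta_\nu$ for $\nu < \alpha$ as follows:
\begin{itemize}
\item $\gamma_0$ is the least element of $I$ which is at least $\min Z_\alpha$.
\item $\beta_\nu$ is the least element of $Z_\alpha$ which is at least $\gamma_\nu$.
\item $\gamma_{\nu+1}$ is the least element of $I$ which is at least $\beta_\nu^*$.
\item For limit $\nu$, $\gamma_\nu = \sup_{\eta < \nu}\gamma_\eta$.
\end{itemize}
This recursion takes place in $W_f$, where $\alpha$ is regular, so all these ordinals are below $\alpha$. They depend only on $\alpha$, and not otherwise on $f$. Let $\gamma_\alpha = \alpha$. Then $\langle \gamma_\nu : \nu \leq \alpha\rangle$ is a continuous increasing sequence of elements of $I$. The conditions $v^i_{\alpha,\beta_\nu}$ have domains contained in $[\gamma_\nu,\gamma_{\nu+1}) \times \omega$.

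\medskip
\noindent Claim 2: $W_f$ contains a generic $t$ for $\bbC_\alpha$ which extends $q_\alpha$, extends $v^1_{\alpha,\beta_\nu}$ for all $\nu \in f$, and extends $v^0_{\alpha,\beta_\nu}$ for all $\nu \in \alpha \setminus f$.
\medskip

Work in $W_f$, and construct an increasing sequence of $W$-generics $t_\nu$ for $\bbC_{\gamma_\nu}$, for $\nu \leq \alpha$. For each $\gamma < \alpha$, the ordinal $(2^\gamma)^W$ is below $\alpha$, so it is countable in $W_f$. Hence there is a generic $t_0 \supseteq q_\alpha$. For the same reason, given $t_\nu$, the part of the collapse with domain $[\gamma_\nu,\gamma_{\nu+1}) \times \omega$ has only countably many dense sets in $W[t_\nu]$. So $t_\nu$ extends to a generic $t_{\nu+1}$ which includes the prescribed one of $v^0_{\alpha,\beta_\nu}$ and $v^1_{\alpha,\beta_\nu}$.

For limit $\nu \leq \alpha$, let $t_\nu = \bigcup_{\eta < \nu} t_\eta$. Since $\gamma_\nu$ is inaccessible in $W$, each maximal antichain of $\bbC_{\gamma_\nu}$ in $W$ is a maximal antichain of $\bbC_{\gamma_\eta}$ for some $\eta < \nu$. Thus $t_\nu$ is generic. Taking $t = t_\alpha$ proves Claim 2.

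\medskip
Let $t_f$ be the least such $t$ in the canonical wellordering of $L[K',f]$. Define $\Psi : S_1(K') \to Y$ by $\Psi(f) = \dot A_{\alpha_f}[t_f]$. With $\alpha = \alpha_f$, Claims 1 and 2 give
$$f = \{\nu < \alpha : \xi_{\alpha,\beta_\nu} \in \Psi(f)\}.$$
So $f$ is determined by $\alpha_f$ and $\Psi(f)$. The next claim shows that $\Psi(f)$ determines $\alpha_f$.

\medskip
\noindent Claim 3: Let $\alpha < \alpha'$ belong to $I$. If $t$ is generic for $\bbC_\alpha$ and $t' \supseteq q_{\alpha'}$ is generic for $\bbC_{\alpha'}$, then $\dot A_\alpha[t] \neq \dot A_{\alpha'}[t']$.
\medskip

No relation between $t$ and $t'$ is assumed here. In $W$, consider the map which sends $\beta \in Z_{\alpha'}$ to $\{p \in \bbC_\alpha : p \forces \xi_{\alpha',\beta} \in \dot A_\alpha\}$. Since $\alpha'$ is inaccessible in $W$, this map is constant on an infinite set $Z \in W$. So $\dot A_\alpha[t]$ contains either all or none of the ordinals $\xi_{\alpha',\beta}$ for $\beta \in Z$.

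On the other hand, fix $i \in 2$. The conditions $v^i_{\alpha',\beta}$ for $\beta \in Z$ have pairwise disjoint domains. So the conditions which extend one of them form a dense subset of $\bbC_{\alpha'}$ in $W$. Thus $t'$ extends some $v^0_{\alpha',\beta}$ and some $v^1_{\alpha',\beta'}$ with $\beta,\beta' \in Z$. Since $t' \supseteq q_{\alpha'}$, the set $\dot A_{\alpha'}[t']$ omits $\xi_{\alpha',\beta}$ and contains $\xi_{\alpha',\beta'}$. This proves Claim 3.

\medskip
Therefore $\Psi$ is an injection, and $S_1$ injects into $Y$.
\end{proof}

\begin{theorem}\label{main theorem}
Assume $\NM$. Let $E$ be a Suslin and co-Suslin equivalence relation on $\reals$. Then exactly one of the following holds.

(i) $E$ has a selector. In particular, $\reals/E$ injects into $\reals$.

(ii) At least one of $\reals/E_0$, $\omega_1$, and $S_1$ injects into $\reals/E$.
\end{theorem}

\begin{proof}
None of the three sets injects into $\reals$, by Facts \ref{AD facts}(1) and \ref{comparisons}. So (i) and (ii) cannot both hold.

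Suppose (ii) fails, and use the notation of Section \ref{pins section}. By Lemma \ref{not small}, every $A \in X$ is small. By Theorem \ref{chain dichotomy}, there is no Levy chain in $X$. So by Lemma \ref{chain existence} and Fact \ref{AD facts}(2), for each $A \in X$ there is a cone of $d$ such that $H^A_d$ contains a real $y$ with $\Phi(y) = A$. The $H^A_d$-least such real has a constant value $y_A$ on a cone. The map $[x]_E \mapsto y_{\Phi(x)}$ is a selector for $E$.
\end{proof}

\section{Successors of the Continuum}\label{successors section}

Under $\AD_\reals$, Theorem \ref{main theorem} applies to every surjective image of $\reals$. It also identifies the minimal index sets over which choice for sets of reals fails.

\begin{corollary}\label{real determinacy version}
Assume $\NMR$. For a surjective image $X$ of $\reals$, the following are equivalent.

(1) $X$ injects into $\reals$.

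(2) None of $\reals/E_0$, $\omega_1$, and $S_1$ injects into $X$.

(3) Every family of nonempty sets of reals indexed by $X$ has a choice function.
\end{corollary}

\begin{proof}
$X$ is in bijection with $\reals/E$ for some $E$, and $E$ is Suslin and co-Suslin by Fact \ref{natural facts}(4). So (1) and (2) are equivalent by Theorem \ref{main theorem}. Since $\AD_\reals$ implies uniformization for relations on $\reals \times \reals$, (1) implies (3). Applying (3) to the fibers of a surjection of $\reals$ onto $X$ gives (1).
\end{proof}

\begin{definition}\label{successor}
A set $Z$ is an immediate successor of $\reals$ if $|\reals| < |Z|$ and no set $Y$ satisfies $|\reals| < |Y| < |Z|$.
\end{definition}

\begin{theorem}\label{three successors}
Assume $\NMR$. If $X$ is a surjective image of $\reals$ and $|\reals| < |X|$, then one of $\reals/E_0$, $\reals \sqcup \omega_1$, and $S_1$ injects into $X$. These three sets are pairwise incomparable, and up to bijection they are exactly the immediate successors of $\reals$ among the surjective images of $\reals$.
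\end{theorem}

\begin{proof}
By Corollary \ref{real determinacy version}, $X$ contains a copy of $\reals/E_0$, $S_1$, or $\omega_1$. In the last case, the copy of $\omega_1$ meets a given copy of $\reals$ in a countable set, by Fact \ref{AD facts}(1). Removing this set from the copy of $\omega_1$ shows that $\reals \sqcup \omega_1$ injects into $X$.

The three sets are surjective images of $\reals$. By Facts \ref{AD facts}(1) and \ref{comparisons}, each is strictly larger than $\reals$ and none injects into another. Let $Z$ be one of them, and suppose $|\reals| < |Y| \leq |Z|$. Then $Y$ is a surjective image of $\reals$, so one of the three sets injects into $Y$. By incomparability it must be $Z$, so $Y \approx Z$ by the Cantor--Schr\"oder--Bernstein theorem. Thus $Z$ is an immediate successor of $\reals$.

Conversely, suppose a surjective image of $\reals$ is an immediate successor of $\reals$. It contains a copy of one of the three sets, and so it is in bijection with that set.
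\end{proof}

The restriction to Suslin and co-Suslin relations in Theorem \ref{main theorem} cannot be removed. The example in the next proof is of a known kind; such subsets of $\reals \times \omega_1$ are studied in \cite{CJApplications}.

\begin{theorem}\label{sharpness}
Assume $\NM$. Then $\AD_\reals$ holds if and only if every surjective image of $\reals$ either injects into $\reals$ or contains a copy of $\reals/E_0$, $\omega_1$, or $S_1$.
\end{theorem}

\begin{proof}
One direction is Corollary \ref{real determinacy version}. Suppose $\AD_\reals$ fails. By Fact \ref{natural facts}(4), $V = L(J,\reals)$ for a set of ordinals $J$. For $x \in \reals$, let $\kappa_x = ((2^{\aleph_0})^+)^{\HOD_{J,x}}$, which is a countable ordinal. Let
$$X = \{(x,\alpha) : x \in \reals \text{ and } \alpha < \kappa_x\}.$$
Since $X \subseteq \reals \times \omega_1$, it is a surjective image of $\reals$, and by Fact \ref{comparisons} it contains no copy of $\reals/E_0$ or $S_1$. A wellorderable subset of $X$ has a countable projection to $\reals$. By the regularity of $\omega_1$, its projection to $\omega_1$ is then bounded, so it is countable. Thus $\omega_1$ does not inject into $X$.

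Suppose $F : X \to \reals$ is an injection. Then $F$ is $\OD_{J,z}$ for some real $z$. The map $\alpha \mapsto F(z,\alpha)$ belongs to $\HOD_{J,z}$ and injects $\kappa_z$ into the reals of that model. This contradicts the definition of $\kappa_z$.
\end{proof}

\section{Disjoint Unions of $\omega_1$ Many Quotients of Smooth Equivalence Relations}\label{unions section}

A disjoint union of $\omega_1$ many quotients contains a copy of $\omega_1$, so Theorem \ref{ulm classification} does not apply to it directly. However, the Skolem hulls in the proof of Lemma \ref{not small} fix any given countable ordinal. So the classes produced there can all be kept in one piece of the union.

\begin{theorem}\label{unions}
Assume $\NMR$. A set $X$ is in bijection with $\bigsqcup_{\alpha < \omega_1} \reals/E_\alpha$ for some sequence $\langle E_\alpha : \alpha < \omega_1\rangle$ of smooth equivalence relations if and only if $|\reals \sqcup \omega_1| \leq |X| \leq |\bdd|$.
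\end{theorem}

\begin{proof}
Chan and Jackson showed that every such union contains a copy of $\reals \sqcup \omega_1$ (\cite[Section 4]{CJ}). They also showed that every subset of $\bdd$ containing a copy of $\reals \sqcup \omega_1$ is in bijection with such a union (\cite[Section 6]{CJ}). It remains to show that every such union injects into $\bdd$.

Let $\WO$ be the set of reals coding wellorderings, and let $\WO_\gamma$ be the set of those of order type $\gamma$. Identify $\reals$ with $\reals \times \reals$ by a recursive bijection. Define $E$ by
$$(u,x) \mathrel{E} (u',x') \Leftrightarrow (u,u' \notin \WO) \vee (\exists \gamma < \omega_1)(u,u' \in \WO_\gamma \wedge x \mathrel{E_\gamma} x').$$
Here $E_\gamma$ always denotes a term of the given sequence. Then $\reals/E$ is in bijection with the disjoint union together with one extra point. By Fact \ref{natural facts}(4), $E$ is Suslin and co-Suslin.

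The quotient of $\reals$ by eventual agreement does not inject into $\reals/E$. Indeed, suppose a function from $\reals$ into $\reals/E$ is invariant under eventual agreement. As in the proof of Fact \ref{comparisons}(2), it sends a comeager set into a single piece of the union, or to the extra point. Since each piece injects into $\reals$, the function is constant on a comeager set.

So Section \ref{pins section} applies to $E$. By Lemma \ref{all small}, it suffices to show that every $A \in \Phi[\reals]$ is small. The extra class has a recursive member, so its value under $\Phi$ is small. Suppose the class of $A$ is contained in $\WO_\gamma \times \reals$ and $A$ is not small. Repeat the proof of Lemma \ref{not small}, using only infinite ordinals $\alpha > \gamma$ and only pins $c$ with $[c] \subseteq \WO_\gamma \times \reals$. Two points need to be checked.

First, this restriction on $c$ is definable over $H^A_d$. After $\alpha$ is collapsed it is a $\mathbf{\Pi}^1_1$ statement, so it holds in $V$ if and only if $\Coll(\omega,\alpha)$ forces it over $H^A_d$. Second, the pin constructed in the claim satisfies the restriction. The forcing $\bbO$ forces that the first coordinate of $\tau$ codes a wellordering of type $\gamma$. Since $\gamma < \alpha$, the collapse does not move $\gamma$. So for each $N$-generic $G$, the first coordinate of $\bar\tau[G]$ has order type $\gamma$ in $N[G]$, and hence in $V$.

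The proof of Lemma \ref{not small} now yields $\omega_1$ many distinct $E$-classes inside $\WO_\gamma \times \reals$. Thus $\omega_1$ injects into $\reals/E_\gamma$, which is in bijection with $\reals$. This contradicts Fact \ref{AD facts}(1).
\end{proof}

If $\DC$ is also assumed, Woodin's dichotomies from \cite{WoodinCardinals} therefore apply to all these unions. Each one either contains a copy of $S_1$ or is in bijection with $\reals \sqcup \omega_1$, $\reals \times \omega_1$, or $[\omega_1]^\omega$.

The arguments above do not settle the corresponding problem in which an ordinal invariant is allowed alongside the real one. The difficulty is that a Skolem hull of countable size need not fix an uncountable ordinal parameter.

\begin{question}
Assume $\NMR$. Let $X$ be a surjective image of $\reals$ which does not inject into $\reals \times \kappa$ for any ordinal $\kappa$. Must one of $\reals/E_0$, $[\omega_1]^\omega$, and $S_1$ inject into $X$?
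\end{question}

\end{document}
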